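\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\diff}{\,\mathrm d}

\title{Sequential Sampling and Long-Run Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The canonical evolutionary theory of equilibrium selection assumes that all mistakes have probabilities of the same order. Without some such restriction it selects nothing. This paper derives the assumption from optimal sequential sampling. A Bayesian player who pays $c$ for each noisy signal about others' behavior, and who is unsure how precise her signals are, makes every conceivable mistake with probability $c^{1+o(1)}$. The exponent does not depend on the payoff loss, the state of play, the prior, or the shape of the noise. In generic finite games, long-run play is therefore the one predicted by Kandori, Mailath and Rob (1993) and Young (1993). We also find the exact exponents when players observe others' actions without noise. In two-player games these select any $(p_1,p_2)$-dominant equilibrium with $p_1+p_2<1$, even at a fixed small cost. In $2\times2$ coordination games, the selected equilibrium is the one that is played faster.
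\end{abstract}

\section{Introduction}

A firm adopting a technical standard, or a tenant deciding what terms to ask for, first tries to find out what others do. Since this takes time and effort, the inquiry ends before all doubt is gone, and occasionally it ends with the wrong conclusion. A single such mistake matters little. Enough of them in a row move a society from one convention to another.

Kandori, Mailath and Rob (1993) and Young (1993) built a theory of equilibrium selection on this observation. If every mistake has the same small probability, long-run play is found by counting the mistakes needed to pass between equilibria. Bergin and Lipman (1996) showed how much rests on the premise: when mistake probabilities may vanish at different rates in different states, \emph{any} long-run outcome of the mistake-free process can be selected. The rates must therefore come from a model of why people err. Moreover, equal rates look implausible, since one expects costly mistakes to be far rarer than cheap ones, as they are under logit or probit choice.

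Sequential sampling is a leading model of why people err. Gon\c{c}alves (2022) brings it to games: each player buys signals about her opponents' behavior one at a time, stops optimally, and best responds. The resulting \emph{sequential sampling equilibria} approach Nash equilibria as the cost of a signal vanishes. But every strict Nash equilibrium survives, so the theory does not say which one will be played.

This paper shows that the two theories complete each other. Optimal stopping determines the rates at which mistakes vanish, and those rates select among equilibria.

Our main result is that optimal stopping generates \emph{uniform} mistakes. Suppose that signals equal the truth plus noise, and that the player does not know the scale of the noise. Then each suboptimal action that would be best in some circumstance is chosen with probability $c^{1+o(1)}$, where $c$ is the cost of a signal (Theorem~\ref{thm:uniform}). This holds for any number of actions, every full-support prior, and noise ranging from normal to Cauchy. With two actions it also holds in the usual Gaussian model with known precision. As a result, counting mistakes correctly predicts the long-run behavior of sequential samplers, in generic finite games and under arbitrary patterns of interaction (Theorem~\ref{thm:longrun}).

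The reason is that an optimal sampler stops once the odds against her choice are about $c$. To err, she must see evidence with a likelihood ratio of about $1/c$ against \emph{every} circumstance in which her choice is wrong. The truth is one of these circumstances, so such evidence has probability at most about $c$. And some evidence does attain this bound. A short run of signals that agree closely with one another persuades her that they are precise. Such a run is about equally surprising in all circumstances that it misrepresents, whether by a little or by a lot.

We then turn to finitely many signals, which includes the baseline model of Gon\c{c}alves (2022), where players observe draws of their opponents' actions. Here a mistake has probability $c^{\kappa+o(1)}$, where $\kappa\ge1$ is an explicit ratio of relative entropies (Theorem~\ref{thm:finite}). The exponent varies with the state of play. It is still independent of the prior, and it depends on payoffs only through best responses.

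Finally, we identify what these non-uniform mistakes select. In a two-player game, a $(p_1,p_2)$-dominant equilibrium with $p_1+p_2<1$ is played by all sampling agents almost all of the time (Theorem~\ref{thm:dominant}). The bound is uniform in the cost and the population size, so it is enough that the cost be small and the population large. The numbers $p_i$ can be read off equilibrium decision times. In particular, decision times reveal which equilibrium of a $2\times2$ coordination game prevails in the long run.

To summarize, once mistakes come from optimal sampling, their rates are fixed by best responses and by the kind of evidence available. The kind of evidence does matter, as an example in Section~\ref{sec:discussion} shows. Priors, stakes, and proportional differences in costs do not.

\subsection{Related Literature}
The paper connects work on equilibrium selection, on sequential sampling, and on sampling in games.

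\paragraph{Mistakes and Equilibrium Selection.}
The closest antecedent is van Damme and Weibull (2002). Their players reduce the probability of trembling at an exogenous control cost. They recover risk dominance in $2\times2$ games and, under regularity conditions, the selection of Young (1993). We specify no cost of accuracy: players pay for signals and never tremble. Other responses to Bergin and Lipman (1996) use payoff-sensitive choice rules (Blume 1993, 2003; Myatt and Wallace 2003; Dokumac{\i} and Sandholm 2011), under which the rates depend on payoff losses and on the distribution of shocks. Rational inattention with entropy costs yields a logit rule (Mat\v{e}jka and McKay 2015).

The step from rates to stationary distributions is that of Freidlin and Wentzell (1984) and Young (1993). Selection of $p$-dominant equilibria under exogenous uniform mistakes is studied by Maruta (1997) and Ellison (2000), and the condition $p_1+p_2<1$ is that of Kajii and Morris (1997). Our proof of Theorem~\ref{thm:dominant} follows Ellison's idea of comparing the difficulty of leaving an equilibrium with that of returning to it.

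\paragraph{Sequential Sampling.}
With two simple hypotheses, it is classical that the errors of the optimal test are of order $c$ (Chernoff 1959). For composite hypotheses, Schwarz (1962), Kiefer and Sacks (1963), Lorden (1967), Bickel (1973), and Fortus (1979) describe optimal stopping regions and average risk at small costs, and Woodroofe (1976) studies frequentist properties. Lemmas~\ref{lem:confidence} and~\ref{lem:laplace} and Theorem~\ref{thm:finite}(i) adapt ideas from this line of work. Our consistency argument is that of Schwartz (1965). What selection requires in addition is the exact exponent of each mistake at each fixed parameter. To our knowledge, its constancy in Theorem~\ref{thm:uniform}, and the consequences for games, are new. In economics, Fudenberg, Strack and Strzalecki (2018) study the continuous-time counterpart of our two-action Gaussian model.

\paragraph{Sampling in Games.}
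Osborne and Rubinstein (2003) define equilibrium with samples of a given size. Sandholm (2001), Oyama, Sandholm and Tercieux (2015), and Osawa (2026) obtain selection from small exogenous samples. We follow Gon\c{c}alves (2022) in letting players choose when to stop, and we replace the continuum of agents with a finite population.

\section{Sequential Sampling}

\subsection{Setup}

\paragraph{Preliminaries.}
We first consider one player in a finite normal-form game and drop her index. She has a finite set of actions $A$. What she does not know is summarized by a parameter $\theta$ in a subset $\Theta$ of a Euclidean space. The true parameter reflects how her opponents currently play, and $u(a,\theta)$ is her expected payoff from $a$. We assume that $u$ is continuous.

Let $B_a$ be the relatively open set of parameters at which $a$ is not optimal. Choosing $a$ when $\theta\in B_a$ is a \emph{mistake}. An action is \emph{viable} if it is the unique optimal action at some parameter. We assume that at least two actions are viable, and that the parameters with a unique optimal action are dense. When $\Theta$ is convex and payoffs are affine, the latter only excludes duplicate actions.

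\paragraph{Beliefs.}
The player has a prior $\mu$ with support $\Theta$, under which payoffs are integrable. It need not have a density.

\paragraph{Information.}
Given $\theta$, signals $y_1,y_2,\dots$ are independent with density or mass function $f_\theta$. We write $\PP_\theta$ for their law, $\PP_\mu$ for the joint law of the parameter and the signals, and $\mu_t$ for the posterior after $t$ signals. We study three information structures.

\smallskip\noindent
\textbf{(A)} \emph{Noisy signals of unknown precision.} Here $\theta=(m,s)\in M\times(0,\infty)$, where $M\subset\RR^d$ is compact and convex. Payoffs are affine functions of $m$ alone, and
\[y_t=m+s\,\xi_t .\]
The noise $\xi_t$ has a continuous, strictly positive density $g$. With $g_{m,s}(y):=s^{-d}g((y-m)/s)$, we require
\begin{equation}\label{eq:noise}
\sup_z\|z\|^dg(z)<\infty,\qquad
\lim_{(m,s)\to(0,1)}\int g^{1+\lambda}g_{m,s}^{-\lambda}=1\quad\text{for every }\lambda>0 .
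\end{equation}
Multivariate normal and Student densities, including the Cauchy, satisfy \eqref{eq:noise}, as do independent logistic or Laplace coordinates. (The limit follows from dominated convergence.)

There are two leading cases. With \emph{noisy recollections}, $M$ is the simplex and $m$ is the opponents' distribution of actions. With \emph{noisy payoffs}, $M$ is a cube in $\RR^A$ and $m$ is the vector of expected payoffs, so that every action is viable.

\smallskip\noindent
\textbf{(B)} \emph{Gaussian signals about a payoff difference.} Here $A=\{0,1\}$, $\Theta=\RR$, $u(1,\theta)-u(0,\theta)=\theta$, and $y_t\sim\mathcal N(\theta,s^2)$ with $s>0$ known.

\smallskip\noindent
\textbf{(C)} \emph{Finitely many signals.} Here signals lie in a finite set $Y$, $\Theta\subseteq\Delta(Y)$ is compact, $y_t\sim\theta$, and strictly positive distributions are dense in $\Theta$. With \emph{exact recollections}, $Y$ is the set of opponents' action profiles and $\Theta=\Delta(Y)$. This is the baseline model of Gon\c{c}alves (2022). Structure (C) also covers priors under which opponents play independently, and invertible garblings of their actions.

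\subsection{Optimal Stopping}

Each signal costs $c>0$. The posterior regret of action $a$ is
\[R_t(a):=\int\Big(\max_b u(b,\theta)-u(a,\theta)\Big)\diff\mu_t(\theta).\]
Maximizing expected payoff net of sampling costs amounts to choosing a stopping time $\tau$ that minimizes $\EE_\mu[\min_aR_\tau(a)+c\tau]$. As in Gon\c{c}alves (2022), $\tau$ denotes the earliest optimal stopping time: the player stops as soon as no continuation plan is strictly better. She then takes an action $\alpha$ that minimizes $R_\tau$. Ties are broken arbitrarily, except that under (A) they are broken in favor of viable actions. This is possible because, by density and continuity, some viable action is optimal at the posterior mean of $m$.

Throughout, $L:=\log(1/c)$ and $c\le1/e$. For $\kappa\in[0,\infty]$, we write $x_c=c^{\kappa+o(1)}$ if $\log x_c/\log c\to\kappa$ as $c\to0$. The letters $C$ and $\gamma$ denote positive constants that may change between lines and that do not depend on $c$, $t$, or the signals.

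We use only two properties of optimal stopping. First, continuing costs at least $c$, so
\begin{equation}\label{eq:stop}
\min_aR_t(a)\le c\quad\Longrightarrow\quad\tau\le t .
\end{equation}
Second, the player does not stop with much less confidence than this.

\begin{lemma}\label{lem:confidence}
Let $\theta\in B_a$. There are a neighborhood $U$ of $\theta$ and a constant $C$ such that $\mu_\tau(U)\le CcL$ whenever the player stops and chooses $a$.
\end{lemma}

These two properties have the following consequences under all three information structures.

\begin{proposition}\label{prop:basic}
Fix $\theta\in\Theta$ and an action $a$.
\begin{enumerate}
\item[(1)] $\PP_\theta$-almost surely, $\tau<\infty$, and $\tau\to\infty$ as $c\to0$. Under (C), $\tau\to\infty$ uniformly over all signal sequences.
\item[(2)] If $\theta\in B_a$, then $\PP_\theta(\alpha=a,\ \tau>t)\le Ce^{-\gamma t}$ for all $t$.
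\item[(3)] If $\theta\in B_a$, then $\PP_\theta(\alpha=a)\le c^{1+o(1)}$.
\end{enumerate}
\end{proposition}

Proofs not given in the text are in Appendix A.

\section{Behavioral Implications}

This section determines how likely each mistake is. We begin with noisy signals and then consider finitely many signals.

\subsection{Uniform Mistakes}

\begin{theorem}\label{thm:uniform}
Suppose that the information structure is (A) or (B). For every prior, every parameter $\theta$, and every viable action $a$ that is not optimal at $\theta$,
\[\PP_\theta(\alpha=a)=c^{1+o(1)}.\]
\end{theorem}

It is essential that the player decides when to stop in light of her beliefs. To see this, take (B). With a sample of fixed size $n$, the logarithm of the probability of a mistake is asymptotic to $-n\theta^2/2s^2$. If instead she stops when the sum of her signals leaves $(-n,n)$, it is asymptotic to $-2n|\theta|/s^2$. These are the probit and logit rates, and both depend on the loss $|\theta|$. Under optimal stopping that dependence disappears.

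Proposition~\ref{prop:basic} gives the upper bound. The lower bound comes from runs of misleading signals. Let $w(\theta):=1+\max_{a,b}|u(a,\theta)-u(b,\theta)|$.

\begin{lemma}\label{lem:runs}
Suppose that $a$ beats every other action by a fixed positive margin on a set $O\subseteq\Theta$. Let $S$ be a set of signals and $J>0$ a number such that
\[\int_{\Theta\setminus O}w\diff\mu_t\le Ce^{-Jt}\qquad\text{whenever }y_1,\dots,y_t\in S .\]
If $q:=\PP_\theta(y_1\in S)>0$, then $\PP_\theta(\alpha=a)\ge c^{\log(1/q)/J+o(1)}$.
\end{lemma}

\begin{proof}
Along a run of signals in $S$ we have $R_t(a)\le Ce^{-Jt}$, and $a$ is the unique optimal choice from some date $t_0$ on, where $t_0$ does not depend on $c$. By \eqref{eq:stop}, along such a run the player stops by a date $T=L/J+O(1)$. Hence she chooses $a$ if $\tau>t_0$ and $y_1,\dots,y_T\in S$.

The event $\{\tau>t_0,\ y_1,\dots,y_{t_0}\in S\}$ depends only on the first $t_0$ signals. By Proposition~\ref{prop:basic}(1), its probability tends to $q^{t_0}$. Later signals are independent of it, so $\PP_\theta(\alpha=a)\ge q^T/2$ for small $c$.
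\end{proof}

It remains to find runs for which $\log(1/q)/J$ is close to one.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Consider (A). Since $a$ is viable, there are $m_a\in M$ and $\delta>0$ such that $a$ beats every other action by a fixed margin on $O:=\{(m,s)\in\Theta:\|m-m_a\|\le2\delta\}$. For $\rho\in(0,\delta)$, let $S$ be the ball in $\RR^d$ of radius $\rho$ around $m_a$.

Let $y\in S$. If $(m,s)\notin O$, then $\|y-m\|\ge\delta$. Therefore, whatever the value of $s$,
\[g_{m,s}(y)\le\delta^{-d}\sup_z\|z\|^dg(z).\]
If instead $(m,s)$ belongs to $O_\rho:=\{(m,s)\in\Theta:\|m-m_a\|<\rho,\ \rho<s<2\rho\}$, then $\|y-m\|/s\le2$, and
\[g_{m,s}(y)\ge(2\rho)^{-d}\min_{\|z\|\le2}g(z).\]
The set $O_\rho$ is open and nonempty, so $\mu(O_\rho)>0$. By Bayes' rule, after $t$ signals in $S$,
\[\mu_t(\Theta\setminus O)\le (C_1\rho^d)^t/\mu(O_\rho).\]
The true density $f_\theta$ is continuous and positive, so $q\ge\rho^d/C_2$. Neither $C_1$ nor $C_2$ depends on $\rho$ or on the prior. Since $w$ is bounded, Lemma~\ref{lem:runs} applies for small $\rho$ and gives
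\begin{equation}\label{eq:ratio}
\limsup_{c\to0}\frac{\log\PP_\theta(\alpha=a)}{\log c}\le\frac{d\log(1/\rho)+\log C_2}{d\log(1/\rho)-\log C_1}.
\end{equation}
The right side tends to one as $\rho\to0$.

Consider now (B), and by symmetry let $a=1$. Take $O=[1,\infty)$ and $S=(x,x+1)$ with $x>2$. A signal in $S$ is at distance at least $x-1$ from every parameter outside $O$, and at distance at most one from every parameter in $S$. After $t$ such signals,
\[\int_{\Theta\setminus O}w\diff\mu_t\le\frac{\int w\diff\mu}{\mu(S)}\,e^{-Jt},\qquad J=\frac{(x-1)^2-1}{2s^2}.\]
Also $\log(1/q)=x^2/2s^2+O(x)$. Hence $\log(1/q)/J\to1$ as $x\to\infty$.
\end{proof}

\subsection{Mistakes and Decision Times with Finitely Many Signals}

With finitely many signals, no observation can be arbitrarily persuasive, and the exponent generally exceeds one. It can still be computed exactly.

Let $D(p\|q):=\sum_yp(y)\log(p(y)/q(y))$ denote relative entropy, and let $D(p\|O):=\inf_{q\in O}D(p\|q)$. For $p\in\Delta(Y)$, define
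\[J_a(p):=D(p\|B_a)-D(p\|\Theta).\]
This is the rate at which a sample with frequencies $p$ removes doubt about $a$. Under exact recollections the second term is zero.

\begin{theorem}\label{thm:finite}
Suppose that the information structure is (C). For every prior and every $\theta\in\Theta$:
\begin{enumerate}
\item[(i)] If $a$ is the unique optimal action at $\theta$, then $\tau/L\to1/D(\theta\|B_a)$, $\PP_\theta$-almost surely.
\item[(ii)] If $a$ is not optimal at $\theta$, then $\PP_\theta(\alpha=a)=c^{\kappa(a,\theta)+o(1)}$, where
\[\kappa(a,\theta):=\inf_{p\in\Delta(Y):\,J_a(p)>0}\frac{D(p\|\theta)}{J_a(p)}\in[1,\infty].\]
\end{enumerate}
\end{theorem}

To interpret the formula, note that a sample with frequencies $p$ convinces the player to choose $a$ after about $L/J_a(p)$ observations. Under the truth, each of these observations lowers the logarithm of the sample's probability by $D(p\|\theta)$. The exponent is set by the most likely convincing sample.

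For numbers in $[0,1]$, let $D(z\|r)$ denote the relative entropy of the corresponding Bernoulli distributions. If $0<v\le r<1$, then
\begin{equation}\label{eq:binary}
D(z\|v)\ge\frac{\log v}{\log r}\,D(z\|r)\quad\text{for }z\in[r,1],\text{ with equality at }z=1 .
\end{equation}
Indeed, $\log v/\log r\ge1$, so the left side minus the right side is concave in $z$. It is nonnegative at $r$ and zero at $1$. This gives a closed form for binary action games.

\begin{corollary}
Suppose that recollections are exact, that the player and her opponent each have actions $\{0,1\}$, and that action $1$ is optimal if and only if the opponent plays $1$ with probability at least $r\in(0,1)$. If the true probability is $v\in(0,r)$, then action $1$ is chosen with probability $c^{\log v/\log r+o(1)}$.
\end{corollary}

\section{Relation to Stochastic Stability}

We now embed sequential samplers in an evolutionary model. Agents are short-lived or myopic: whenever an agent chooses an action, she starts from her prior and samples from the play that currently prevails.

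\begin{definition}
A \emph{revision process} has a finite set of agents and a finite state space $X$. In state $x$, nature draws $\omega$ from a finite set, with positive probabilities that do not depend on $c$. The pair $(x,\omega)$ specifies which agents revise and the true parameter that each of them faces. These agents choose independently, and their choices together with $(x,\omega)$ determine the next state. The process is \emph{generic} if each specified parameter has a unique optimal action.
\end{definition}

The definition covers the best-reply dynamic of Kandori, Mailath and Rob (1993), local interaction on any network (Ellison 1993), and adaptive play (Young 1993), where $x$ is the recent history and $\omega$ selects the records relevant to each player. Only finitely many distributions of opponents' actions arise in these models, so the process is generic for almost all payoffs. Agents may differ in their payoffs, priors, and information structures. Agent $k$ pays $\lambda_kc$ per signal, with $\lambda_k>0$ fixed.

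In the \emph{uniform mutation model}, a revising agent instead takes her optimal action with probability $1-\varepsilon$ and a uniformly drawn viable action otherwise. A state is \emph{stochastically stable} if its stationary probability has a positive limit as $\varepsilon\to0$.

Give each choice a weight. Optimal choices have weight zero. Under (A) and (B), a mistake has weight one if the action is viable and infinite weight otherwise. Under (C), it has weight $\kappa(a,\theta)$. Let $e(x,x')$ be the least total weight of the choices in a one-period transition from $x$ to $x'$, with $e(x,x')=\infty$ if there is none. An \emph{$x$-tree} is a spanning tree on $X$ with all edges directed toward $x$. Let $W(x)$ be the least sum of $e$ over the edges of an $x$-tree.

\begin{theorem}\label{thm:longrun}
Consider a generic revision process with $\min_xW(x)<\infty$. For small $c$, the process with sequential samplers has a unique stationary distribution $\pi_c$, and
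\[\pi_c(x)=c^{\,W(x)-\min W+o(1)}\qquad\text{for every }x\in X .\]
If every agent's information structure is (A) or (B), these are the exponents of the uniform mutation model. In that case, for all priors, the probability under $\pi_c$ of that model's stochastically stable states tends to one.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:uniform} and~\ref{thm:finite}, each mistake has probability $c^{\text{weight}+o(1)}$, and the factors $\lambda_k$ do not affect this. The unique optimal action then has probability tending to one. A transition probability is a finite sum of products of choice probabilities, with fixed positive coefficients. Hence it equals $c^{e(x,x')+o(1)}$.

Since $\min W<\infty$, for small $c$ some state can be reached from every state. The Markov chain tree theorem (Freidlin and Wentzell 1984, Ch.~6) says that the stationary distribution of such a chain is unique, and that $\pi_c(x)$ is proportional to the sum over $x$-trees of the product of the transition probabilities along their edges. This sum is $c^{W(x)+o(1)}$.

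In the uniform mutation model, with the weights of (A) and (B), the same sum is a polynomial in $\varepsilon$ whose lowest term has degree $W(x)$, or is zero if $W(x)=\infty$. Its stochastically stable states are therefore the minimizers of $W$.
\end{proof}

With noisy payoffs all actions are viable, and we recover the standard model exactly. With noisy recollections, strictly dominated actions are not viable and never arise by mistake. In particular, one cannot change the prediction by adding such actions, as one can in the standard model (Kim and Wong 2010).

\section{Selection at a Fixed Cost}\label{sec:fixed}

Under exact recollections the weights vary across states, so results for uniform mutations do not apply. This section shows directly that risk dominance, and its extension to larger games, nevertheless prevails.

\paragraph{Dominance Levels.}
Fix a finite two-player game, with payoffs linear in the opponent's distribution of actions, and let $j$ denote the opponent of $i$. Both players have exact recollections. For a strict equilibrium $a=(a_1,a_2)$, let
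\[p_i:=\sup\{\sigma(a_j):\sigma\in\Delta(A_j),\ a_i\text{ is not a best response to }\sigma\}\in(0,1).\]
Thus $a$ is $(p_1,p_2)$-dominant. Since $a$ is strict, $a_i$ is the unique best response whenever $\sigma(a_j)>p_i$. In a $2\times2$ coordination game, $p_1+p_2<1$ is risk dominance in the sense of Harsanyi and Selten (1988).

\paragraph{Populations.}
Population $i$ has $N$ sampling agents. It also has, for each action in $A_i$, one committed agent who always plays it. (Without them, an action that nobody plays could never be observed.) Each sampling agent has a prior and a cost $\lambda c$, and the pair of prior and $\lambda$ comes from a fixed finite set of types. In each period, one of the $2N$ sampling agents is drawn uniformly. She samples with replacement from the current actions of the other population, stops optimally, and revises her action. We do not assume genericity.

\begin{theorem}\label{thm:dominant}
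Let $a$ be a strict equilibrium with $p_1+p_2<1$, and let $x^*$ be the state in which every sampling agent plays her part of $a$. There are $\gamma,\bar c>0$ and $\bar N$ such that, for all $c\le\bar c$ and $N\ge\bar N$, the stationary distribution $\pi_{c,N}$ is unique and
\[\pi_{c,N}(x^*)\ge1-c^{\gamma\log N}.\]
\end{theorem}

The order of limits is thus irrelevant. Selection occurs as the cost vanishes in a fixed large population, and also as the population grows at a fixed small cost.

The proof rests on two bounds that are uniform in the state of play. Choose $r_1,r_2$ with
\[r_1+r_2=1,\qquad p_2<r_1,\qquad p_1<r_2,\]
and set $S_i:=L/\log(1/r_i)$.

\begin{lemma}\label{lem:mirror}
There is $\eta\in(0,1)$ such that, for small $c$, every type in population $i$, and every $\sigma\in\Delta(A_j)$,
\begin{align}
\PP_\sigma(\alpha=a_i)&\ge\sigma(a_j)^{(1-\eta)S_j},\label{eq:enter}\\
\PP_\sigma(\alpha\ne a_i)&\le(1-\sigma(a_j))^{(1+\eta)S_i}\quad\text{if }1-\sigma(a_j)\le r_i.\label{eq:leave}
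\end{align}
\end{lemma}

The lemma says that a step toward $a$ by one population is more likely than the corresponding step away from $a$ by the other. We therefore need not find the most likely way of escaping from $a$. Whatever it is, exchanging the roles of the two populations turns it into a more likely way of returning.

\paragraph{Time-Revealed Risk Dominance.}
Let $\tau_i(a)$ be player $i$'s decision time when her opponent plays $a_j$ for sure. For small $c$, this is her decision time in the sequential sampling equilibrium $a$. By Theorem~\ref{thm:finite}(i), $\tau_i(a)/L\to1/\log(1/p_i)$, that is, $c^{1/\tau_i(a)}\to p_i$. The hypothesis of Theorem~\ref{thm:dominant} can thus be checked from decision times. In $2\times2$ games one need not even know $c$.

\begin{corollary}
Consider a $2\times2$ coordination game with strict equilibria $a$ and $b$, one of which is risk dominant. For all priors and small $c$, the equilibrium selected in Theorem~\ref{thm:dominant} is $a$ if and only if
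\[\max\{\tau_1(a),\tau_2(a)\}<\max\{\tau_1(b),\tau_2(b)\}.\]
\end{corollary}

\begin{proof}
The dominance levels of $b$ are $1-p_1$ and $1-p_2$, and $p_1+p_2\ne1$. The limit of $\tau_i/L$ is strictly increasing in the dominance level. Finally, $\max_ip_i<\max_i(1-p_i)$ if and only if $p_1+p_2<1$.
\end{proof}

\section{Extensions and Discussion}\label{sec:discussion}

We close by discussing which assumptions the results need.

\paragraph{Simpler Stopping Rules.}
Optimality enters only through \eqref{eq:stop} and Lemma~\ref{lem:confidence}. Both also hold for a player who stops as soon as her posterior regret is at most $c$. All our results therefore apply to agents who simply wait until they are confident enough.

\paragraph{Bounded Precision.}
Under (A), the prior allows signals to be arbitrarily precise. Suppose instead that its support is $M\times[\underline s,\infty)$, with the true scale fixed above $\underline s$. Proposition~\ref{prop:basic} is unaffected, and we may take $\rho=\underline s$ in \eqref{eq:ratio}. The exponent of every viable mistake then lies between $1$ and $1+O(1/\log(1/\underline s))$. In the uniform mutation model, distinct values of $W$ differ by at least one. Hence, for a given revision process, the last conclusion of Theorem~\ref{thm:longrun} continues to hold for all small $\underline s>0$.

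\paragraph{The Kind of Evidence.}
Noisy and exact recollections can select different equilibria. Consider a symmetric game with actions $a,b,z$. Against these three actions, $a$ pays $(2,0,-K)$ and $b$ pays $(0,1,0)$, while $z$ is strictly dominated. Let $K>1000$ be a non-integer. There is one population, with $N$ identical sampling agents and three committed agents, and a revising agent faces the other $N+2$. The number of agents playing $a$ is a birth--death chain. Selection therefore depends on the total weight of the mistakes needed to cross the state space in each direction. Let $N$ be large.

With noisy recollections, about $N/3$ mistakes lead to $a$ and about $2N/3$ lead to $b$, so $a$ is selected. With exact recollections, a run of $b$'s shows that $\kappa(b,\sigma)\le\log\sigma(b)/\log(2/3)$. These weights sum to at most $2.5(N+2)$. On the other hand, $J_a(p)>0$ requires $p(a)\ge1/3$. Moreover $J_a(p)\le3/K$, since mixing $p$ with weight $3/(K+3)$ on $z$ makes $a$ suboptimal. By Pinsker's inequality, $\kappa(a,\sigma)\ge K/54$ whenever $\sigma(a)\le1/6$. These weights sum to more than $3N$, so $b$ is selected. The possibility of a rare disaster makes players slow to adopt $a$, and hence very unlikely to adopt it by mistake.

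\paragraph{What the Exponents Leave Open.}
The $o(1)$ terms depend on priors and payoffs and may vanish slowly. At a given cost, expensive mistakes can thus be much rarer than cheap ones. These terms also decide how probability is divided when $W$ has several minimizers. Finally, we do not determine how a player splits her choices between exactly tied best responses, which is why Theorem~\ref{thm:longrun} assumes genericity.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Bergin, J., and B. Lipman. 1996. Evolution with state-dependent mutations. \emph{Econometrica} 64: 943--956.

Bickel, P. 1973. On the asymptotic shape of Bayesian sequential tests of $\theta\le0$ versus $\theta>0$ for exponential families. \emph{Annals of Statistics} 1: 231--240.

Blume, L. 1993. The statistical mechanics of strategic interaction. \emph{Games and Economic Behavior} 5: 387--424.

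Blume, L. 2003. How noise matters. \emph{Games and Economic Behavior} 44: 251--271.

Chernoff, H. 1959. Sequential design of experiments. \emph{Annals of Mathematical Statistics} 30: 755--770.

Diaconis, P., and D. Freedman. 1990. On the uniform consistency of Bayes estimates for multinomial probabilities. \emph{Annals of Statistics} 18: 1317--1327.

Dokumac{\i}, E., and W. Sandholm. 2011. Large deviations and multinomial probit choice. \emph{Journal of Economic Theory} 146: 2151--2158.

Ellison, G. 1993. Learning, local interaction, and coordination. \emph{Econometrica} 61: 1047--1071.

Ellison, G. 2000. Basins of attraction, long-run stochastic stability, and the speed of step-by-step evolution. \emph{Review of Economic Studies} 67: 17--45.

Fortus, R. 1979. Approximations to Bayesian sequential tests of composite hypotheses. \emph{Annals of Statistics} 7: 579--591.

Freidlin, M., and A. Wentzell. 1984. \emph{Random Perturbations of Dynamical Systems}. Springer.

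Fudenberg, D., P. Strack, and T. Strzalecki. 2018. Speed, accuracy, and the optimal timing of choices. \emph{American Economic Review} 108: 3651--3684.

Gon\c{c}alves, D. 2022. Sequential sampling equilibrium. arXiv:2212.07725.

Harsanyi, J., and R. Selten. 1988. \emph{A General Theory of Equilibrium Selection in Games}. MIT Press.

Kajii, A., and S. Morris. 1997. The robustness of equilibria to incomplete information. \emph{Econometrica} 65: 1283--1309.

Kandori, M., G. Mailath, and R. Rob. 1993. Learning, mutation, and long run equilibria in games. \emph{Econometrica} 61: 29--56.

Kiefer, J., and J. Sacks. 1963. Asymptotically optimum sequential inference and design. \emph{Annals of Mathematical Statistics} 34: 705--750.

Kim, C., and K.-C. Wong. 2010. Long-run equilibria with dominated strategies. \emph{Games and Economic Behavior} 68: 242--254.

Lorden, G. 1967. Integrated risk of asymptotically Bayes sequential tests. \emph{Annals of Mathematical Statistics} 38: 1399--1422.

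Maruta, T. 1997. On the relationship between risk-dominance and stochastic stability. \emph{Games and Economic Behavior} 19: 221--234.

Mat\v{e}jka, F., and A. McKay. 2015. Rational inattention to discrete choices: A new foundation for the multinomial logit model. \emph{American Economic Review} 105: 272--298.

Myatt, D., and C. Wallace. 2003. A multinomial probit model of stochastic evolution. \emph{Journal of Economic Theory} 113: 286--301.

Osawa, M. 2026. Sampling logit equilibrium and endogenous payoff distortion. arXiv:2603.09539.

Osborne, M., and A. Rubinstein. 2003. Sampling equilibrium, with an application to strategic voting. \emph{Games and Economic Behavior} 45: 434--441.

Oyama, D., W. Sandholm, and O. Tercieux. 2015. Sampling best response dynamics and deterministic equilibrium selection. \emph{Theoretical Economics} 10: 243--281.

Sandholm, W. 2001. Almost global convergence to $p$-dominant equilibrium. \emph{International Journal of Game Theory} 30: 107--116.

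Schwartz, L. 1965. On Bayes procedures. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 4: 10--26.

Schwarz, G. 1962. Asymptotic shapes of Bayes sequential testing regions. \emph{Annals of Mathematical Statistics} 33: 224--236.

van Damme, E., and J. Weibull. 2002. Evolution in games with endogenous mistake probabilities. \emph{Journal of Economic Theory} 106: 296--315.

Woodroofe, M. 1976. Frequentist properties of Bayesian sequential tests. \emph{Biometrika} 63: 101--110.

Young, H. P. 1993. The evolution of conventions. \emph{Econometrica} 61: 57--84.\par}

\section*{Appendix A. Omitted Proofs}

\subsection*{Auxiliary Results}

\begin{lemma}\label{lem:aux}
Let $U$ be a neighborhood of $\theta$. Under (A), (B), or (C), the following hold.
\begin{enumerate}
\item[(1)] There are a neighborhood $U'\subseteq U$ of $\theta$ and events $E_t$, determined by the first $t$ signals, such that
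\[\PP_{\theta'}(E_t^c)\le Ce^{-\gamma t}\ \text{ for }\theta'\in U',\qquad w(\theta')\PP_{\theta'}(E_t)\le Ce^{-\gamma t}\ \text{ for }\theta'\notin U .\]
\item[(2)] For every $\epsilon\in(0,1)$ there is $C$ such that, for all $t$ and every event $H$ determined by the first $t$ signals and the player's tie-breaking,
\[\PP_\theta(H)\le Ce^{\epsilon t}\Big(\int_U\PP_{\theta'}(H)\diff\mu(\theta')\Big)^{1-\epsilon}.\]
\item[(3)] For every $\delta>0$, $\PP_\theta\big(\int_{\Theta\setminus U}w\diff\mu_t>\delta\big)\le Ce^{-\gamma t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Under (A) and (C), $w$ is bounded, and parameters converge if and only if the laws of a signal converge weakly. This is immediate under (C). Under (A), suppose that the laws for $(m_n,s_n)$ converge to the law for $(m,s)$. No subsequence of $s_n$ tends to zero, since the limit has a density, and none tends to infinity, by tightness. Every limit point $(m',s')$ gives the same law as $(m,s)$. Comparing moduli of characteristic functions gives $s'=s$, and then $m'=m$.

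There are consequently finitely many bounded continuous functions of a signal, and some $\epsilon>0$, such that $\theta'\in U$ whenever their means under $\theta'$ are all within $3\epsilon$ of their means under $\theta$. Let $U'$ be the set of parameters for which they are within $\epsilon$. Let $E_t$ be the event that their sample averages are within $2\epsilon$. Hoeffding's inequality gives both bounds.

Under (B), choose $\epsilon$ with $(\theta-3\epsilon,\theta+3\epsilon)\subseteq U$ and use the sample mean in the same way. For $\theta'\notin U$, we have $\PP_{\theta'}(E_t)\le\exp(-t(|\theta'-\theta|-2\epsilon)^2/2s^2)$. This absorbs the factor $w(\theta')=1+|\theta'|$.

(2) Let $\lambda:=1/\epsilon-1$. As $\theta'\to\theta$, we have $\int f_\theta^{1+\lambda}f_{\theta'}^{-\lambda}\to1$, where the integral or sum is over $\{f_\theta>0\}$. This follows from \eqref{eq:noise} by a change of variables under (A), and by direct computation under (B) and (C). Choose a neighborhood $U''\subseteq U$ on which the integral is at most $e$. For $\theta'\in U''$, H\"older's inequality gives
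\[\PP_\theta(H)\le\PP_{\theta'}(H)^{1-\epsilon}\Big(\int f_\theta^{1+\lambda}f_{\theta'}^{-\lambda}\Big)^{\epsilon t}\le e^{\epsilon t}\,\PP_{\theta'}(H)^{1-\epsilon}.\]
Since $\mu(U'')>0$, some $\theta'\in U''$ has $\PP_{\theta'}(H)\le\mu(U'')^{-1}\int_U\PP_{\theta''}(H)\diff\mu(\theta'')$.

(3) Let $H$ be the event in question. By (1),
\[\EE_\mu\Big[1_{E_t}\int_{\Theta\setminus U}w\diff\mu_t\Big]=\int_{\Theta\setminus U}w(\theta')\PP_{\theta'}(E_t)\diff\mu(\theta')\le Ce^{-\gamma t}.\]
By Markov's inequality, $\PP_\mu(H\cap E_t)\le Ce^{-\gamma t}$. Adding the bound on $E_t^c$ gives $\int_{U'}\PP_{\theta'}(H)\diff\mu(\theta')\le Ce^{-\gamma t}$. Now apply (2) to $U'$, with $\epsilon<(1-\epsilon)\gamma$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:confidence}}
Choose an action $b$, a number $\delta>0$, and a neighborhood of $\theta$ on which $u(b,\cdot)-u(a,\cdot)\ge\delta$. Apply Lemma~\ref{lem:aux}(1) to this neighborhood, and let $U$ be the smaller neighborhood that it provides.

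Instead of stopping with $a$, the player could take $n$ further signals, choose $b$ if they fall in $E_n$, and choose $a$ otherwise. This is not an improvement, so
\[cn\ge\int\big(u(b,\theta')-u(a,\theta')\big)\PP_{\theta'}(E_n)\diff\mu_\tau(\theta')\ge\delta\mu_\tau(U)-Ce^{-\gamma n}.\]
Take $n=\lceil L/\gamma\rceil$. \qed

\subsection*{Proof of Proposition~\ref{prop:basic}}
(1) Let $b$ be optimal at $\theta$, and let $U$ be a neighborhood on which $b$ loses less than $c/2$. Then $R_t(b)\le c/2+\int_{\Theta\setminus U}w\diff\mu_t$. By Lemma~\ref{lem:aux}(3) and \eqref{eq:stop}, $\PP_\theta(\tau>t)\to0$ as $t\to\infty$.

Since two actions are viable, every $B_a$ is nonempty. For each $a$, fix a neighborhood as in Lemma~\ref{lem:confidence}. After almost every finite history, the posterior has full support and does not depend on $c$. It therefore gives each of these neighborhoods probability greater than $CcL$ once $c$ is small, and the player continues. Hence $\tau\to\infty$. Under (C) this holds after every history, and there are finitely many histories of each length.

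(2) Let $U$ be a neighborhood of $\theta$ on which some action beats $a$ by a fixed margin. There is $\delta>0$ such that $a$ is not optimal under $\mu_t$ when $\int_{\Theta\setminus U}w\diff\mu_t\le\delta$. Sum the bound in Lemma~\ref{lem:aux}(3) over the dates after $t$.

(3) By (2), there is $K$ with $\PP_\theta(\alpha=a,\ \tau>KL)\le Cc$. Let $H:=\{\alpha=a,\ \tau\le KL\}$, and let $U$ be as in Lemma~\ref{lem:confidence}. Then
\[\int_U\PP_{\theta'}(H)\diff\mu(\theta')=\EE_\mu[1_H\,\mu_\tau(U)]\le CcL .\]
By Lemma~\ref{lem:aux}(2), $\PP_\theta(H)\le Cc^{-\epsilon K}(cL)^{1-\epsilon}$. Since $\epsilon$ is arbitrary, the claim follows. \qed

\subsection*{Proof of Theorem~\ref{thm:finite}}
Let $\hat p_t$ be the empirical distribution of the first $t$ signals. We begin with estimates that hold uniformly over histories, in the spirit of Diaconis and Freedman (1990).

\begin{lemma}\label{lem:laplace}
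Under (C), $J_a$ is finite and continuous, and $D(\cdot\|B_a)=D(\cdot\|\overline{B_a})$. Moreover, for every $\epsilon>0$:
\begin{enumerate}
\item[(1)] $C^{-1}e^{-\epsilon t}\le R_t(a)\,e^{tJ_a(\hat p_t)}\le Ce^{\epsilon t}$ after every history.
\item[(2)] For small $c$, if the player stops at $t$ and chooses $a$, then $t(J_a(\hat p_t)+\epsilon)\ge(1-\epsilon)L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ be either $\Theta$ or $B_a$. Strictly positive distributions are dense in $O$. For each strictly positive $\theta\in O$, choose a neighborhood $U_\theta\subseteq O$ on which $\theta'\ge e^{-\epsilon/2}\theta$ coordinatewise. If $O=B_a$, take it so small that Lemma~\ref{lem:confidence} applies and the loss from $a$ is bounded away from zero on it.

The open sets $\{q:q<e^{\epsilon/2}\theta\text{ coordinatewise}\}$ cover the compact set $\overline O$. Let $F$ index a finite subcover. For every $p$, some $\theta\in F$ then satisfies
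\[D(p\|\theta)\le D(p\|\overline O)+\epsilon/2,\qquad D(p\|\theta')\le D(p\|\overline O)+\epsilon\ \text{ for all }\theta'\in U_\theta .\]
Since $\epsilon$ is arbitrary, $D(\cdot\|O)=D(\cdot\|\overline O)$, and this function is a uniform limit of the finite continuous functions $\min_{\theta\in F}D(\cdot\|\theta)$.

The density of $\mu_t$ with respect to $\mu$ is proportional to $e^{-tD(\hat p_t\|\theta)}$. Taking $O=\Theta$, the normalizing constant lies between $C^{-1}e^{-t(D(\hat p_t\|\Theta)+\epsilon)}$ and $e^{-tD(\hat p_t\|\Theta)}$. Taking $O=B_a$, we obtain
\[\mu_t(B_a)\le Ce^{-t(J_a(\hat p_t)-\epsilon)},\qquad\max_{\theta\in F}\mu_t(U_\theta)\ge C^{-1}e^{-t(J_a(\hat p_t)+\epsilon)}.\]
These two bounds give (1). The second bound and Lemma~\ref{lem:confidence} give (2).
\end{proof}

\begin{lemma}\label{lem:tilt}
Let signals be drawn independently from any $p\in\Delta(Y)$ with $J_a(p)>0$. Almost surely, $\alpha=a$ for all small $c$, and $\tau/L\to1/J_a(p)$.
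\end{lemma}

\begin{proof}
Let $\theta^\circ$ minimize $D(p\|\cdot)$ on $\Theta$. Since $J_a(p)>0$, we have $\theta^\circ\notin\overline{B_a}$. By density, $\theta^\circ$ is a limit of parameters at which $a$ is uniquely optimal. Hence $\theta^\circ\in\overline{B_b}$, and $J_b(p)=0$, for every $b\ne a$.

Almost surely $\hat p_t\to p$. Lemma~\ref{lem:laplace}(1) then gives $R_t(a)=e^{-tJ_a(p)+o(t)}$ and $R_t(b)=e^{o(t)}$. So $a$ is the unique optimal choice at all late dates. By \eqref{eq:stop}, $\limsup\tau/L\le1/J_a(p)$. Since $\tau\to\infty$, we have $\alpha=a$ for small $c$, and Lemma~\ref{lem:laplace}(2) gives $\liminf\tau/L\ge1/J_a(p)$.
\end{proof}

Part (i) of the theorem is Lemma~\ref{lem:tilt} with $p=\theta$. In part (ii), $\kappa(a,\theta)\ge1$ because $\theta\in B_a$ implies $J_a(p)\le D(p\|\theta)$.

For the lower bound on the probability, fix $p$ with $J_a(p)>0$ and $D(p\|\theta)<\infty$. Let $T:=\lceil(1+\epsilon)L/J_a(p)\rceil$. By Lemma~\ref{lem:tilt} and the law of large numbers, the event
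\[\Big\{\alpha=a,\ \tau\le T,\ \sum_{t\le T}\log\frac{p(y_t)}{\theta(y_t)}\le T\big(D(p\|\theta)+\epsilon\big)\Big\}\]
has probability tending to one when signals are drawn from $p$. Changing measure, $\PP_\theta(\alpha=a)\ge\frac12e^{-T(D(p\|\theta)+\epsilon)}$ for small $c$. Let $\epsilon\to0$ and optimize over $p$.

For the upper bound, fix a finite $\kappa'$ with $0<\kappa'\le\kappa(a,\theta)$. By Proposition~\ref{prop:basic}(2), there is $K$ with $\PP_\theta(\alpha=a,\ \tau>KL)\le Cc^{\kappa'}$. Suppose that the player can stop with $a$ at a date $t\le KL$ with empirical distribution $p$. By Lemma~\ref{lem:laplace}(2), $tJ_a(p)\ge(1-\epsilon-\epsilon K)L$. The standard bound on the probability of an empirical distribution gives
\[\PP_\theta(\hat p_t=p)\le e^{-tD(p\|\theta)}\le e^{-\kappa'tJ_a(p)}\le c^{\kappa'(1-\epsilon-\epsilon K)}.\]
There are at most $(KL+1)^{|Y|+1}$ such pairs $(t,p)$. Sum over them, let $\epsilon\to0$, and then let $\kappa'\uparrow\kappa(a,\theta)$. \qed

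\subsection*{Proof of Lemma~\ref{lem:mirror}}
There are finitely many types, and replacing $c$ by $\lambda c$ changes $L$ by a constant. It suffices to treat one type with cost $c$.

By Lemma~\ref{lem:tilt}, a player who sees only $a_j$ chooses $a_i$ after $(1+o(1))L/\log(1/p_i)$ observations. Since $p_i<r_j$, this number is at most $(1-\eta)S_j$ for small $\eta$ and $c$. This proves \eqref{eq:enter}.

For \eqref{eq:leave}, fix $r_i<r'<r''<1-p_i$. Let $z:=1-\hat p_t(a_j)$ and $b\ne a_i$. On the compact set of empirical distributions with $z\le r''$, $J_b$ vanishes and $J_{a_i}$ is bounded away from zero. By Lemma~\ref{lem:laplace}(1) and Proposition~\ref{prop:basic}(1), for small $c$ the player can stop with $b$ only if $z>r''$.

In that case, let $q$ put probability $1-r'$ on $a_j$ and distribute the rest in proportion to $\hat p_t$. Then $q\in B_b$, so $J_b(\hat p_t)\le D(\hat p_t\|q)=D(z\|r')$. Also $D(z\|r')\ge\delta:=D(r''\|r')>0$. Lemma~\ref{lem:laplace}(2) therefore shows that, for any fixed $\beta\in(0,1)$ and small $c$, stopping with $b$ requires
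\[\zeta:=tD(z\|r')\ge\max\{\beta L,\ \delta t\}.\]

Let $v:=1-\sigma(a_j)\le r_i$. If $v=0$, then $z=0$ and there is nothing to prove. Otherwise let $\chi:=\log v/\log r'\ge1$. By \eqref{eq:binary}, the probability of any such pair $(t,z)$ is at most
\[e^{-tD(z\|v)}\le e^{-\chi\zeta}\le e^{-\chi\beta^2L}e^{-(1-\beta)\delta t}.\]
There are $t+1$ values of $z$ at date $t$. Summing gives $\PP_\sigma(\alpha\ne a_i)\le Cv^{\beta^2L/\log(1/r')}$, with $C$ independent of $\sigma$. Since $r'>r_i$, we can choose $\beta$ and $\eta$ so that $\beta^2/\log(1/r')>(1+\eta)/\log(1/r_i)$. As $v\le r_i<1$, the slack in this inequality absorbs $C$ for small $c$. \qed

\subsection*{Proof of Theorem~\ref{thm:dominant}}
Throughout, $c$ is small and $N$ is large, with thresholds that do not depend on each other. Let $n:=\max_i|A_i|$, $\underline S:=\min_iS_i$, and $\overline S:=\max_iS_i$. Let $k_i$ be the number of sampling agents in population $i$ who do not play $a_i$, and write $k=(k_1,k_2)$ and $|k|=k_1+k_2$. The share of population $i$ that does not play $a_i$ is at most $v(k_i):=(k_i+n)/N$. Define
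\[Q:=\{k\in\mathbb N_0^2:v(k_2)\le r_1,\ v(k_1)\le r_2\}.\]

Let $e_1,e_2$ be the unit vectors. For $k\in Q$, give the step from $k$ to $k+e_i$ the weight
\[\psi_i(k):=S_i\log\big(1/v(k_j)\big)\ge L .\]
Let $\Psi(k)$ be the least total weight of a sequence of such steps that leads from $k$ out of $Q$, and let $\Psi=0$ outside $Q$. Then $\Psi(k)\le\psi_i(k)+\Psi(k+e_i)$ on $Q$. The function $\Psi$ is nonincreasing, because translating a path upward lowers its weights and makes it leave $Q$ no later. Counting steps,
\begin{equation}\label{eq:psi}
\Psi(0)\ge L\big(N\min_ir_i-n\big).
\end{equation}

\paragraph{Step 1: Leaving.}
Consider a state with $k\in Q\setminus\{0\}$. We have both $v(k_j)\le r_i$ and $v(k_j)\le(n+1)|k|/N$. Hence, for small $c$,
\[v(k_j)^{\eta S_i}\le r_i^{\eta S_i-1}(n+1)\frac{|k|}{N}\le\frac{|k|}{16N}.\]
By \eqref{eq:leave}, $k_i$ rises with probability at most $\frac12e^{-\psi_i(k)}|k|/(16N)$. Also by \eqref{eq:leave}, a revising agent plays her part of $a$ with probability at least $1/2$. So $|k|$ falls with probability at least $|k|/(4N)$.

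Let $\Phi(k):=(2^{|k|}-1)e^{-\Psi(k)}$. A rise in $k_i$ increases $\Phi$ by at most $2^{|k|+1}e^{-\Psi(k)+\psi_i(k)}$. A fall in $|k|$ decreases it by at least $2^{|k|-1}e^{-\Psi(k)}$. Its expected change is thus at most
\[2^{|k|}e^{-\Psi(k)}\Big(\frac{|k|}{8N}-\frac{|k|}{8N}\Big)=0 .\]
So $\Phi$ is a supermartingale until the process returns to $x^*$ or leaves $Q$. One period after starting from $x^*$, its expectation is at most $\frac12\sum_ie^{-\psi_i(0)-\Psi(e_i)}\le e^{-\Psi(0)}$. Outside $Q$ we have $\Phi\ge1$. By optional stopping, starting from $x^*$,
\begin{equation}\label{eq:escape}
\PP(\text{the process leaves }Q\text{ before returning to }x^*)\le e^{-\Psi(0)}.
\end{equation}

The same estimates show that $|k|$ has drift at most $-1/(8N)$ on $Q\setminus\{0\}$. From a state with $|k|=1$, the process therefore returns to $x^*$ or leaves $Q$ in expected time at most $8N$. The probability of leaving $x^*$ in one period is at most $(n/N)^{\underline S}$.

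\paragraph{Step 2: Returning.}
Start from any state. We describe a way to reach $x^*$ in $2N$ periods, during which each sampling agent revises exactly once and chooses her part of $a$. The order in which the two populations move is fixed in advance. The probability that the agents drawn conform to it is $(N!)^2/(2N)^{2N}\ge(2e)^{-2N}$. There are three phases.

First, $2n$ agents from each population revise. Because of the committed agents, \eqref{eq:enter} shows that they all choose their part of $a$ with probability at least $(N+n)^{-4n\overline S}$.

Second, take a path from $0$ that attains $\Psi(0)$. In this phase $k$ denotes the position along that path. Whenever the path steps from $k$ to $k+e_i$, an agent of the \emph{other} population $j$ revises. At that moment, $k_j+2n$ agents of population $i$ have revised. The share of population $i$ playing $a_i$ is therefore at least
\[\frac{k_j+2n}{N+n}\ge v(k_j).\]
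Here we used $k_j+2n\le N$, which holds along the entire path for large $N$. By \eqref{eq:enter}, the agent chooses $a_j$ with probability at least $v(k_j)^{(1-\eta)S_i}=e^{-(1-\eta)\psi_i(k)}$. The whole phase succeeds with probability at least $e^{-(1-\eta)\Psi(0)}$.

Third, at the end of the path, $v(k_j)>r_i$ for some $i$. The share of population $i$ that does not play $a_i$ is then below $1-r_i=r_j$. Let the remaining agents of population $j$ revise, followed by the remaining agents of population $i$. By \eqref{eq:leave}, each chooses her part of $a$ with probability at least $1/2$.

From any state, $x^*$ is thus reached within $2N$ periods with probability at least
\[q:=(4e)^{-2N}(N+n)^{-4n\overline S}e^{-(1-\eta)\Psi(0)}.\]
Hence the stationary distribution is unique, and the expected time to reach $x^*$ from any state is at most $2N/q$.

\paragraph{Step 3: The Stationary Distribution.}
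Let $T$ be the return time to $x^*$, so that $\pi_{c,N}(x^*)=1/\EE[T]$. By Steps 1 and 2, including \eqref{eq:escape},
\[1-\pi_{c,N}(x^*)\le\EE[T]-1\le8N\Big(\frac nN\Big)^{\underline S}+2N(4e)^{2N}(N+n)^{4n\overline S}e^{-\eta\Psi(0)}.\]
Both $\underline S$ and $\overline S$ are fixed positive multiples of $L$. The first term is therefore at most $\frac12N^{-\gamma L}$ for some $\gamma>0$, once $N$ and $L$ exceed fixed thresholds. By \eqref{eq:psi}, the logarithm of the second term is at most
\[CN+CL\log N-\eta LN\min_ir_i,\]
with $C$ independent of $N$ and $c$. After raising the thresholds, the second term is also at most $\frac12N^{-\gamma L}$. Since $N^{-\gamma L}=c^{\gamma\log N}$, the theorem follows. \qed

\end{document}
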